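\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\ind}{\mathbf1}
\newcommand{\LO}{\mathrm{LO}}
\newcommand{\ALO}{\mathrm{ALO}}
\newcommand{\GCV}{\mathrm{GCV}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\dd}{\mathrm d}
\newcommand{\sD}{\mathsf D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\title{The Exact Order of Accuracy of Approximate Leave-One-Out\\ with Blockwise Nonsmooth Regularization}
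\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Approximate leave-one-out (ALO) replaces each refit in leave-one-out cross-validation (LO) by one Newton step on the active set of the full-data estimator. For nonsmooth penalties in the proportional regime, the best available bounds on the resulting error are of order $n^{-1/2}$, which is also the scale of the sampling error of LO.

We show that the correct order is $n^{-3/4}$. For Gaussian designs and ridge-augmented block penalties, including the elastic net and group lasso, $\E|\LO-\ALO|\le Cn^{-3/4}$ whenever the null score has a bounded moment of order $7/2$. A matching lower bound holds for the elastic net in every Gaussian linear model of the class. We also remove the logarithms and the likelihood assumption from the theorem of Lin et al.\ on exact refitting over the active set, and prove that the resulting rate $n^{-1/2}$ is sharp. The Newton step is thus more accurate than the restricted refit that it approximates. For both methods we determine the worst-case rate for the risk under every moment assumption of order $q>2$.
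\end{abstract}

\noindent\textbf{Keywords:} approximate leave-one-out; block penalties; optimal rates; Gaussian integration by parts.

\tableofcontents

\section{Introduction}

\subsection{Main challenge and summary of contributions}

Leave-one-out cross-validation estimates prediction error well even when the number of features $p$ is comparable to the sample size $n$, but it costs $n$ refits. ALO avoids them by taking a single Newton step from the full-data estimator. With a sparsity-inducing penalty, this step is confined to the active blocks, although deleting an observation usually changes which blocks are active.

Lin et al.\ \cite{Lin} proved that solving the leave-one-out problems exactly on the full-data active set changes LO by $O(n^{-1/2}\log^{3/2}n)$ in expectation. Bellec \cite{BellecII} subsequently proved the bound $O(n^{-1/2})$ for the Newton formula when the scores are bounded. Neither bound is smaller than the usual sampling error of an average of $n$ losses. This leaves two questions:
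\begin{itemize}
\item Is the error of ALO negligible on the scale $n^{-1/2}$, and what is its exact order?
\item Is anything gained by solving the restricted problems exactly?
\end{itemize}
We answer both for the penalties, losses and designs of \cite{Lin}.
\begin{itemize}
\item We prove $\E|\LO-\ALO|\le Cn^{-3/4}$ under a score moment of order $7/2$. The same bound holds for each held-out loss. Under the third moment assumed in \cite{Lin}, each held-out prediction still has error $O(n^{-3/4})$, and $\sqrt n(\LO-\ALO)\to0$ in probability.
\item We improve all the bounds of \cite[Theorem 2.6]{Lin} to $Cn^{-1/2}$. No regularity of the response likelihood and no bound on the signal are needed.
\item We prove that the rates for both risk estimates are optimal, including their dependence on the number of score moments. For the elastic net, exact restricted refitting has a downward bias of order $n^{-1/2}$.
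\end{itemize}

The following heuristic explains the two exponents. A deletion changes the status of about $\sqrt n$ blocks, and each change moves the held-out prediction by about $1/n$. Entering and leaving blocks move it in opposite directions. The Newton step ignores both kinds, so its error is a balanced sum of size $n^{1/4}/n$. The restricted refit lets blocks leave but not enter, so its error has size $\sqrt n/n$.

\subsection{Related work}

Newton-type approximations to LO were developed in \cite{Beirami,Rad}, and versions for nonsmooth penalties in \cite{Obuchi,Rad,Wang}. Auddy et al.\ \cite{Auddy} proved consistency for the elastic net by bounding the number of support changes. Two later lines of work are closest to this paper.

\begin{enumerate}
\item Lin et al.\ \cite{Lin} introduced the penalty class used here and analyzed the exact restricted fits, leaving the Newton step untreated. We use their proximal formulation and their linearized trial point. We remove the logarithms by giving each block its own boundary width, and we bound the boundary counts by a different argument. Estimates of this kind add the contributions of the blocks in absolute value, so they do not detect the cancellation behind the exponent $3/4$.

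\item Bellec \cite{BellecI,BellecII} compares both LO and ALO with a mean-field trace correction. Theorem 7.1 of \cite{BellecII} gives $\E|\LO-\ALO|\le Cn^{-1/2}$ for all strongly convex penalties and arbitrary single-index responses, under bounded Lipschitz scores. That penalty class is larger than ours. From \cite{BellecI} we take the idea of integrating by parts along design perturbations that leave the fit unchanged. We also use the second-order Stein formula, as in \cite{BellecZhang}, and derivative formulas of the type in \cite{BellecShen}. We apply these tools directly to the difference between the deleted fit and its Newton approximation, so that their common fluctuations of order $n^{-1/2}$ cancel before any estimate is made.
\end{enumerate}

\subsection{Notation}

We write $\|\cdot\|$ for the Euclidean or operator norm, and $\|\cdot\|_F$ for the Frobenius norm. The design $X$ has rows $x_j^\top$, and $X_{-i}$ omits row $i$. The derivative of $f$ in direction $Y$ is $\dd f[Y]$, and $\|\dd f\|_{\HS}$ is its Hilbert--Schmidt norm. Positive constants $c,C$ depend only on the constants in the assumptions and on the order of any moment being taken. They may change between occurrences. All statements are for sufficiently large $n$.

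\subsection{Organization}

Section~\ref{sec:setting} states the model and the results. Section~\ref{sec:upper} proves the upper bounds from a sequence of lemmas, and Section~\ref{sec:lower} proves the lower bounds. Section~\ref{sec:discussion} discusses limitations. The appendices contain the preliminary tools and the proofs of the lemmas.

\section{Model, assumptions, and main results}\label{sec:setting}

\subsection{Data generation model and regularizer}

The pairs $(y_j,x_j)$, $j\le n$, are independent and identically distributed. The conditional law of $y_j$ given $x_j$ depends only on $x_j^\top\beta^*$, for a deterministic $\beta^*\in\R^p$, and is otherwise arbitrary. Put
\[
F(\beta)=\sum_{j=1}^n\ell(y_j;x_j^\top\beta)+R(\beta),\qquad
R(\beta)=\lambda\sum_{g=1}^Gr_g(\beta_g)+\frac\mu2\|\beta\|^2 .
\]
Let $L_i(\beta)=\sum_{j\ne i}\ell(y_j;x_j^\top\beta)$ and $F_i=L_i+R$. Denote the minimizers of $F$ and $F_i$ by $b$ and $b_i$. Then
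\[
\LO=\frac1n\sum_{i=1}^n\ell(y_i;x_i^\top b_i).
\]
The penalty class is that of \cite{Lin}.

\begin{assumption}[Block penalty]\label{ass:blocks}
The blocks form a deterministic partition of the coordinates and have sizes $d_g\le d_0$. Each $r_g:\R^{d_g}\to[0,\infty)$ is deterministic, convex, zero at the origin, and $C^3$ elsewhere. The set $\partial r_g(0)$ lies between the centered balls of fixed radii $0<\rho_-\le\rho_+$. With
\[
K_g=\lambda\,\partial r_g(0),\qquad \Phi_g=(\mu I+\lambda\,\partial r_g)^{-1},
\]
the map $\Phi_g$ is $C^2$ outside $K_g$, and its second derivative there has norm at most $C_\Phi$.
\end{assumption}

Let $J_g$ be the Jacobian of $\Phi_g$ outside $K_g$, and set $J_g=0$ on $K_g$. We write $\Phi$ for the blockwise map on $\R^p$.

\subsection{Approximate leave-one-out}

Let $\mathcal S$ be the set of coordinates in the blocks with $b_g\ne0$. The Newton approximation $\tilde b_i$ of \cite{Rad,Wang} vanishes outside $\mathcal S$ and satisfies
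\begin{equation}\label{eq:newton}
\tilde b_{i,\mathcal S}=b_{\mathcal S}+\ell'(y_i;x_i^\top b)\,
\bigl[\nabla^2_{\mathcal S\mathcal S}F_i(b)\bigr]^{-1}x_{i,\mathcal S}.
\end{equation}
Here primes on $\ell$ are derivatives in its second argument.

The restricted fits of \cite{Lin} use one of two domains. The subspace $\mathsf A$ consists of the vectors supported in $\mathcal S$. The cone $\mathsf C\subseteq\mathsf A$ also requires $b_g\beta_g\ge0$ on blocks of size one. For $\sD\in\{\mathsf A,\mathsf C\}$, let $m_i^{\sD}$ minimize $F_i$ over $\sD$. The two approximations to LO are
\[
\ALO=\frac1n\sum_{i=1}^n\ell(y_i;x_i^\top\tilde b_i),\qquad
\widetilde\LO^{\sD}=\frac1n\sum_{i=1}^n\ell(y_i;x_i^\top m_i^{\sD}).
\]
Let $P$ and $P_i$ be the coordinate projectors onto the active blocks of $b$ and $b_i$.

\subsection{High-dimensional framework and other assumptions}

\begin{assumption}[Proportional regime]\label{ass:design}
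We have $x_j\sim N(0,\Sigma)$. The eigenvalues of $p\Sigma$, the ratio $n/p$, and the deterministic parameters $\lambda,\mu$ lie in a fixed compact subset of $(0,\infty)$.
\end{assumption}

\begin{assumption}[Loss and score moments]\label{ass:loss}
The loss is jointly measurable and $C^2$ in its second argument. It satisfies $0\le\ell''\le L_2$, and $\ell''(y;\cdot)$ is $L_3$-Lipschitz. For a fixed $q>2$, the null scores $\eta_j=\ell'(y_j;0)$ satisfy $\E|\eta_j|^q\le M_q$ and $\E\eta_j^2\ge v_->0$.
\end{assumption}

The hypotheses of \cite[Theorem 2.6]{Lin} are these with $q=3$, together with a bound on $\|\beta^*\|$ and a smooth positive likelihood whose log-curvature is bounded below.

\subsection{Main results}

\begin{theorem}[Upper bounds]\label{thm:main}
Under Assumptions~\ref{ass:blocks}--\ref{ass:loss}, the Newton approximation satisfies, for every $i$,
\begin{align}
\E\bigl|\ell(y_i;x_i^\top b_i)-\ell(y_i;x_i^\top\tilde b_i)\bigr|&\le Cn^{-\min\{3/4,\,(q-2)/2\}},\label{eq:main1}\\
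\E\bigl|x_i^\top(b_i-\tilde b_i)\bigr|&\le Cn^{-\min\{3/4,\,(q-1)/2\}}.\label{eq:main2}
\end{align}
For $\sD\in\{\mathsf A,\mathsf C\}$, the restricted fits and the projectors satisfy
\begin{align}
\E\bigl|\ell(y_i;x_i^\top b_i)-\ell(y_i;x_i^\top m_i^{\sD})\bigr|+\E\|b_i-m_i^{\sD}\|^2&\le Cn^{-\min\{1/2,\,(q-2)/2\}},\label{eq:main3}\\
\E\bigl|x_i^\top(b_i-m_i^{\sD})\bigr|+p^{-1}\E\|P-P_i\|_F^2&\le Cn^{-1/2}.\label{eq:main4}
\end{align}
The bounds \eqref{eq:main1} and \eqref{eq:main3} therefore hold for $\E|\LO-\ALO|$ and $\E|\LO-\widetilde\LO^{\sD}|$, respectively. In particular,
\[
\E|\LO-\ALO|\le Cn^{-3/4}\quad(q\ge7/2),\qquad
\E|\LO-\widetilde\LO^{\sD}|\le Cn^{-1/2}\quad(q\ge3).
\]
For $q\ge3$ we also have $\LO-\ALO=O_p(n^{-7/12})$.
\end{theorem}

\begin{theorem}[Lower bounds]\label{thm:lower}
Take blocks of size one and $r_g=|\cdot|$, and let Assumption~\ref{ass:design} hold.
\begin{enumerate}
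\item[(a)] Let $\ell(y;z)=(y-z)^2/2$ and $y_j\mid x_j\sim N(x_j^\top\beta^*,\varsigma^2)$, with $\varsigma>0$ fixed and $\|\beta^*\|^2/p$ bounded. For every such $\beta^*$, every admissible $\Sigma$, and $\sD\in\{\mathsf A,\mathsf C\}$,
\[
\E|\LO-\ALO|\ge cn^{-3/4},\qquad \E\bigl[\LO-\widetilde\LO^{\sD}\bigr]\ge cn^{-1/2}.
\]
\item[(b)] For $\Sigma=I/p$ and every $q>2$, there are a loss and a sequence of response laws satisfying Assumption~\ref{ass:loss} for which $\E|\LO-\ALO|$ and $\E|\LO-\widetilde\LO^{\sD}|$ are both at least $cn^{-(q-2)/2}$.
\end{enumerate}
\end{theorem}

The model in (a) satisfies Assumption~\ref{ass:loss} for every $q$. Hence the worst-case expected errors of $\ALO$ and $\widetilde\LO^{\sD}$ have exactly the orders in \eqref{eq:main1} and \eqref{eq:main3}, for all $q>2$. The moment thresholds $7/2$ and $3$ cannot be lowered.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:upper}

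Section~\ref{sec:det} bounds all linearization errors by one weighted boundary count. Section~\ref{sec:exp} estimates that count and then establishes the cancellation in the Newton error. Section~\ref{sec:complete} treats the exceptional events. The lemmas are proved in Appendix~\ref{app:proofs}.

\subsection{Conditioning and stability}

Fix $i$ and $\sD$, and write $x=x_i$, $b^0=b_i$, $\tilde b=\tilde b_i$ and $m=m_i^{\sD}$. For the full fit, define
\[
s_j=-\ell'(y_j;x_j^\top b),\quad t=s_i,\quad v=X^\top s,\quad
D=\diag\bigl(\ell''(y_j;x_j^\top b)\bigr),\quad J=\diag\bigl(J_g(v_g)\bigr).
\]
Define $s^0,v^0,D^0,J^0$ in the same way at $b^0$, with the $i$th loss replaced by zero. Thus $s^0_i=D^0_{ii}=0$. The optimality conditions are $b=\Phi(v)$ and $b^0=\Phi(v^0)$. Let $D'$ be $D$ with its $i$th entry set to zero. Put
\[
H=X^\top DX,\qquad Q=(I+HJ)^{-1},\qquad B=JQ.
\]
Define $H',Q',B'$ likewise from $(D',J)$, and $H^0,Q^0,B^0$ from $(D^0,J^0)$. By Lemma~\ref{lem:prox}, formula \eqref{eq:newton} reads $\tilde b=b-tB'x$. The Newton error is
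\[
\Delta=b^0-\tilde b=b^0-b+tB'x.
\]

Let $\kappa=1+\|X\|$. We write $Z\lesssim Z'$ when $Z\le C\kappa^CZ'$ pointwise, and $\cO(Z')$ for a quantity whose norm is $\lesssim Z'$.

Let $\theta$ be a deterministic unit vector with $\beta^*\in\R\theta$, and put $\Pi_0=I-\theta\theta^\top$. Let $\cF$ be the sigma-field generated by $(y,X\theta)$. Given $\cF$, the design is Gaussian on the affine space $\mathcal X$ of matrices with the observed value of $X\theta$. Its rows are independent, with covariance between $c\Pi_0/n$ and $C\Pi_0/n$. Derivatives in this section are taken along $\mathcal X$, with $y$ fixed.

\begin{lemma}[Stability and derivatives]\label{lem:stable}
We have $\|b\|\lesssim\|s\|$ and $\|s\|\lesssim\|\eta\|\lesssim\|s\|$. The maps $b,s,v$ are locally Lipschitz on $\mathcal X$, and almost everywhere
\begin{equation}\label{eq:deriv}
\dd v[Y]=Q(Y^\top s-X^\top DYb),\quad \dd b[Y]=J\,\dd v[Y],\quad
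\dd s[Y]=-D(Yb+X\dd b[Y]).
\end{equation}
These three derivatives have operator norm $\lesssim\|s\|$. The same statements hold for the deleted fit, with $\eta_{-i}$ in place of $\eta$. Finally, $|t|\le|\ell'(y_i;x^\top b^0)|$, and each of $b^0,m,\tilde b$ is within $\mu^{-1}|t|\|x\|$ of $b$.
\end{lemma}

Set $\zeta=X\theta/(\theta^\top\Sigma\theta)^{1/2}\sim N(0,I_n)$ and
\[
\sigma=\sigma_i=|\eta_i|+(1+|\zeta_i|)\Bigl(1+\frac{\|\eta_{-i}\|}{\sqrt n}\Bigr),\qquad
\epsilon=\min\Bigl\{1,\frac\sigma{\sqrt n}\Bigr\},\qquad
S=\sigma+|\ell'(y_i;x^\top b^0)|.
\]
Note that $\sigma$ is $\cF$-measurable, $\epsilon\ge n^{-1/2}$ and $|t|\le S$. We use the $\cF$-measurable events
\[
\mathcal E_i=\{\|\eta_{-i}\|^2\ge nv_-/8,\ \|\zeta\|^2\le2n\},\qquad
\mathcal H_i=\mathcal E_i\cap\{\sigma\le\sqrt n\}.
\]

In this section and in Appendix~\ref{app:proofs}, $L^k$ norms are conditional on $\cF$. A variable is \emph{tame} if its $L^k$ norm is at most $C_k$ for each fixed $k$. We write
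\[
Z\prec a\quad\text{if}\quad\|Z\|_{L^k}\le C_ka\ \text{ for each fixed }1\le k<2.
\]
By H\"older's inequality, multiplying $Z$ by a tame variable preserves this relation.

On $\mathcal E_i$ the conditional mean of $X$ has bounded norm. The Gaussian operator-norm bound then gives $\Prob(\kappa>C+u\mid\cF)\le e^{-cnu^2}$, so $\kappa$ is tame. Decompose
\[
x=\bar x+z,\qquad \bar x=\E[x\mid\cF],\qquad \|\bar x\|\le C|\zeta_i|/\sqrt n.
\]
Given $\cF$, the centered Gaussian vector $z$ is independent of $X_{-i}$. Since $\|b^0\|\lesssim\|\eta_{-i}\|$, we have $S\lesssim\sigma+|z^\top b^0|$. Thus $S/\sigma$ is also tame on $\mathcal E_i$.

\subsection{Deterministic comparison bounds}\label{sec:det}

As in \cite{Lin}, we approximate $v$ by $v^0+tu$, where $u=Q^0z$. We compare each block's distance to the boundary with its own linear displacement. For blocks $g$ and rows $j\ne i$, set
\[
\varrho_g=\dist(v^0_g,\partial K_g),\qquad \omega_g=\|u_g\|+n^{-1/2},\qquad
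\omega_j'=|x_j^\top B^0z|+n^{-1/2},
\]
and define
\begin{equation}\label{eq:Xi}
\Xi=\Xi_i=\sum_g\omega_g^2\,\ind\{\varrho_g\le2S\omega_g\}+S^2\sum_g\omega_g^4+S^2\sum_{j\ne i}(\omega_j')^4.
\end{equation}
The last sum gives $\Xi\ge S^2/(2n)$. In particular, $\|\bar x\|\le C\sqrt\Xi$.

\begin{lemma}[Linearization errors]\label{lem:det}
For every dataset,
\begin{align}
\|b-b^0-tB^0z\|+\|v-v^0-tu\|+\|s-s^0-te_i+tD^0XB^0z\|&\lesssim S\sqrt\Xi,\label{eq:det1}\\
\|B'x-B^0z\|+\|D'XB'x-D^0XB^0z\|&\lesssim\sqrt\Xi,\label{eq:det2}\\
\|P-P_i\|_F^2+\|B'-B^0\|_F^2+\|D'-D^0\|_F^2&\lesssim n\Xi,\label{eq:det3}\\
\|b^0-m\|^2+S|x^\top(b^0-m)|&\lesssim S^2\Xi.\label{eq:det4}
\end{align}
Here $e_i$ is the $i$th coordinate vector. In particular, $\|\Delta\|\lesssim S\sqrt\Xi$.
\end{lemma}

\subsection{Expected error bounds on $\mathcal H_i$}\label{sec:exp}

\paragraph{Boundary counts.}
Let $N(r)=\#\{g:\dist(v_g,\partial K_g)\le r\}$, and define $N^0(r)$ from $v^0$. The next estimate is conditional on the responses and on $X\theta$. This is why the likelihood plays no role.

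\begin{lemma}[Conditional boundary counts]\label{lem:count}
On $\mathcal E_i$, for every $r>0$,
\[
\|N(r)\|_{L^2}+\|N^0(r)\|_{L^2}\le C(nr+1).
\]
\end{lemma}

\begin{lemma}[Weighted boundary count]\label{lem:Xi}
On $\mathcal H_i$ we have $\Xi\prec\epsilon$. Consequently $\|Z\sqrt\Xi\|_{L^2}\le C\sqrt\epsilon$ for every tame $Z$.
\end{lemma}

\paragraph{Cancellation in the Newton error.}
These lemmas suffice for the restricted fits. For the Newton step, consider
\[
\gamma=\tr\bigl[\Sigma(B'-B^0)\bigr].
\]
Up to small terms, $\gamma$ is the divergence of a vector field built from $b-b^0$. Gaussian integration by parts controls that divergence through the Frobenius norm $\|\Sigma(B'-B^0)\|_F$. By \eqref{eq:det3}, this norm is $\lesssim\sqrt{\Xi/n}$, which has order $n^{-3/4}$ when $\sigma$ is bounded.

\begin{lemma}[Stability of the trace]\label{lem:trace}
On $\mathcal H_i$ we have $\gamma\prec\epsilon^{3/2}$.
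\end{lemma}

The vector $\Delta$ is a discontinuous function of $X$, because $J$ jumps at the activation boundaries. We can nevertheless integrate by parts in directions $Y$ with $Yb=0$ and $Y^\top s=0$, along which the full fit is constant. This relates $x^\top\Delta$ to $\gamma$.

\begin{lemma}[Reduction to the trace]\label{lem:fiber}
Let $\alpha_0=s^\top s^0/\|s\|^2$. On $\mathcal H_i$ we have $|\alpha_0|\lesssim1$ and
\[
x^\top\Delta-t\alpha_0\gamma\prec\sigma\epsilon^{3/2}.
\]
\end{lemma}

Combining Lemmas~\ref{lem:det} and \ref{lem:Xi}--\ref{lem:fiber} gives, on $\mathcal H_i$,
\begin{equation}\label{eq:cond}
x^\top\Delta\prec\sigma\epsilon^{3/2},\quad
x^\top(b^0-m)\prec\sigma\epsilon,\quad
\|b^0-m\|^2\prec\sigma^2\epsilon,\quad
p^{-1}\|P-P_i\|_F^2\prec\epsilon.
\end{equation}

\subsection{Exceptional events and completion of the proof}\label{sec:complete}

Lemma~\ref{lem:stable} gives $\|\Delta\|+\|b^0-m\|\lesssim S$. Since $\epsilon=1$ on $\mathcal E_i\setminus\mathcal H_i$, the bounds \eqref{eq:cond} hold on all of $\mathcal E_i$. For $\beta\in\{\tilde b,m\}$, Taylor's formula gives
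\[
|\ell(y_i;x^\top b^0)-\ell(y_i;x^\top\beta)|\lesssim S|x^\top(b^0-\beta)|.
\]
Therefore, on $\mathcal E_i$,
\begin{equation}\label{eq:condloss}
\ell(y_i;x^\top b^0)-\ell(y_i;x^\top\tilde b)\prec\sigma^2\epsilon^{3/2},\qquad
\ell(y_i;x^\top b^0)-\ell(y_i;x^\top m)\prec\sigma^2\epsilon.
\end{equation}

Because $q>2$, there is a fixed $M$ with $\E\min\{\eta_j^2,M\}\ge v_-/2$. Hoeffding's inequality and the chi-square tail bound yield $\Prob(\mathcal E_i^c)\le Ce^{-cn}$. By Lemma~\ref{lem:stable}, every error in the theorem is $\lesssim1+\|\eta\|^2$. H\"older's inequality, again with $q>2$, shows that $\mathcal E_i^c$ contributes at most $Ce^{-cn}$ to each expectation.

Jensen's inequality and the independence of $\zeta_i$ and $\eta_{-i}$ give $\E\sigma^q\le C$. For $0\le a\le2$ and $k>0$, it follows that
\[
\E[\sigma^a\epsilon^k]\le\E\bigl[\sigma^a(\sigma/\sqrt n)^{\min\{k,q-a\}}\bigr]\le Cn^{-\min\{k,q-a\}/2}.
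\]
Applying this to \eqref{eq:cond} and \eqref{eq:condloss} proves \eqref{eq:main1}--\eqref{eq:main4}. Averaging over $i$ gives the risk bounds.

Finally, let $q\ge3$ and $M\ge1$. Then $\Prob(\max_i\sigma_i>Mn^{1/3})\le CM^{-3}$, while
\[
\E\bigl[\sigma^2\epsilon^{3/2}\ind\{\sigma\le Mn^{1/3}\}\bigr]\le n^{-3/4}(Mn^{1/3})^{1/2}\,\E\sigma^3\le C\sqrt M\,n^{-7/12}.
\]
Markov's inequality gives $\LO-\ALO=O_p(n^{-7/12})$. \qed

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

For the first bound in (a), we exploit the fact that ALO jumps when the active set changes, whereas LO is continuous. We construct a test variable that detects the jumps and is only weakly correlated with LO. Steps 1--6 prove (a), and Step 7 proves (b).

In Steps 1--6, $L^k$ norms, tameness and $\prec$ refer to the unconditional law. The symbol $\mathsf t$ denotes a nonnegative tame variable that may change between occurrences. The variables $\kappa$, $\sigma$, $S$, $\|s\|/\sqrt n$ and $\sqrt n/\|s\|$ are tame, and $\Prob(\mathcal H_i^c)$ decays faster than every power of $n$. Section~\ref{sec:upper} therefore gives
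\begin{equation}\label{eq:uncond}
\Xi_i\prec n^{-1/2},\qquad \|N(r)\|_{L^2}\le C(nr+1),\qquad \LO-\ALO\prec n^{-3/4}.
\end{equation}

Now $s=y-Xb$, $D=I$ and $J=P/\mu$. Write $X_g$ for column $g$ of $X$, and set
\[
V=I-XBX^\top=(I+XJX^\top)^{-1}.
\]
Then $c\kappa^{-2}I\preceq V\preceq I$ and $XB=VXJ$. The Sherman--Morrison formula gives
\begin{equation}\label{eq:SM}
B'x_i=\frac{Bx_i}{V_{ii}},\qquad \ALO=\frac1{2n}\sum_i\frac{s_i^2}{V_{ii}^2}.
\end{equation}
Let $\Omega$ be the event that $\kappa\le C$, $c\sqrt n\le\|y\|\le C\sqrt n$ and $\min_g\|X_g\|\ge c$. For suitable constants, $\Prob(\Omega^c)\le e^{-cn}$.

For $O\in SO(n)$, the map $(X,y)\mapsto(OX,Oy)$ preserves the law of the data. It fixes $b$, $v$ and $\Omega$, and sends $(s,V)$ to $(Os,OVO^\top)$.

\medskip\noindent\textbf{Step 1: many coordinates are barely active.}
Let $\mathcal N(r)=\{g:\lambda<|v_g|<\lambda+r\}=\{g:0<\mu|b_g|<r\}$. We claim that
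\begin{equation}\label{eq:barely}
\E|\mathcal N(r)|\ge cnr,\qquad 0<r\le1.
\end{equation}
Let $b^{(g)}$ minimize $F$ subject to $\beta_g=0$. Put $s^{(g)}=y-Xb^{(g)}$ and $T_g=X_g^\top s^{(g)}$. The set $\partial F(b^{(g)})$ contains a vector of norm $(|T_g|-\lambda)_+$, so $\mu|b_g|\le(|T_g|-\lambda)_+$. Also, $|T_g|>\lambda$ rules out $b_g=0$. Hence $\lambda<|T_g|<\lambda+r$ implies $g\in\mathcal N(r)$.

The covariance of $(x_j,y_j/\sqrt n)$ has eigenvalues in $[c/n,C/n]$. Given $y$ and the other columns, $T_g$ is therefore Gaussian with variance comparable to $\|s^{(g)}\|^2/n$. On $\Omega$, this variance lies in $[c,C]$, by Lemma~\ref{lem:stable} applied without column $g$.

The vector $s$ is the residual of the same constrained problem with response $y-X_gb_g$. The residual of convex penalized least squares is $1$-Lipschitz in the response, so $|T_g-v_g|\le\kappa^2|b_g|$. Thus $\sum_g\E T_g^2\le Cn$. By Jensen's and Markov's inequalities, for at least half of the indices $g$, with probability at least $1/2$, the conditional mean of $T_g$ is bounded and its conditional variance lies in $[c,C]$. Its conditional density is then bounded below on $[\lambda,\lambda+1]$. This proves \eqref{eq:barely}.

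\medskip\noindent\textbf{Step 2: reduction to a trace.}
Put $\GCV=n\|s\|^2/(2(\tr V)^2)$ and $V_0=V-n^{-1}(\tr V)I$. Taylor expansion in \eqref{eq:SM} gives
\[
|\ALO-\GCV|\lesssim\frac1n\Bigl|\sum_is_i^2(V_0)_{ii}\Bigr|+\frac1n\sum_is_i^2(V_0)_{ii}^2.
\]
Apply an independent Haar rotation with rows $o_i^\top$, and condition on the unrotated data. Write $\hat s=s/\|s\|$. Since $\tr V_0=0$ and $\|V_0\|\le1$, both $o_i^\top\hat s$ and $o_i^\top V_0o_i$ have $L^k$ norms at most $C_kn^{-1/2}$. So the second term is $\prec n^{-1}$.

For the first term, let $f(O)=\sum_i(o_i^\top\hat s)^2o_i^\top V_0o_i$. Its mean is $2\hat s^\top V_0\hat s/(n+2)$. The same moment bounds give $\E\|\nabla_{o_i}f\|^2\le Cn^{-2}$ for each $i$. The Poincar\'e inequality on $SO(n)$, namely $\operatorname{Var}f\le Cn^{-1}\E\|\nabla f\|_F^2$ \cite[Chapter 5]{Meckes}, now yields $\E f^2\le Cn^{-2}$. Hence
\begin{equation}\label{eq:gcv}
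\ALO-\GCV\prec n^{-1}.
\end{equation}

Define
\[
Z=\|s\|\sqrt{\frac n{2\LO}}-\tr V=\|s\|\sqrt{\frac n2}\,\bigl(\LO^{-1/2}-\GCV^{-1/2}\bigr).
\]
Both $\LO$ and $\GCV$ are at least $\|s\|^2/(2n)$, the former by the bound on $|t|$ in Lemma~\ref{lem:stable}. Therefore
\begin{equation}\label{eq:Z}
|Z|\le\frac{n^2}{\|s\|^2}|\LO-\GCV|.
\end{equation}

\medskip\noindent\textbf{Step 3: the test variable.}
We apply Lemma~\ref{lem:stein} to the pair $(X,y)$. Its tangent vectors $(Y,\alpha)$ have Euclidean norm $(\|Y\|_F^2+\|\alpha\|^2/n)^{1/2}$, and the Gaussian quadratic form is
\[
\tr(Y\Sigma^{-1}Y^\top)+\varsigma^{-2}\|\alpha-Y\beta^*\|^2.
\]
The argument for \eqref{eq:deriv} gives
\[
\dd s[Y,\alpha]=V(\alpha-Yb)-XBY^\top s,\qquad \dd v[Y,\alpha]=Y^\top s+X^\top\dd s[Y,\alpha].
\]
Both derivatives have operator norm at most $\mathsf t\sqrt n$.

Let $r=a_0/\sqrt n$, where $a_0\in(0,1)$ will be fixed below. Until then, constants do not depend on $a_0$. Define
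\[
\chi_g=\sgn(v_g)\bigl(r-\bigl||v_g|-\lambda\bigr|\bigr)_+,\qquad
Y_\chi=\frac{s\chi^\top}n,\qquad W=(Y_\chi,0),\qquad U=(0,s).
\]
Let $\chi'$ be the diagonal matrix of derivatives of $\chi_g$ in $v_g$, set to zero at the kinks. The chain rule holds almost everywhere, because $\dd v_g=0$ almost everywhere on each level set of $v_g$. We have $\|\chi\|\le r\sqrt{N(r)}$ and $\|\chi'\|_F\le\sqrt{N(r)}$. Moreover,
\[
\sqrt n\|W\|+\|\dd W\|_{\HS}\le\mathsf t(\|\chi\|+\|\chi'\|_F).
\]
By \eqref{eq:uncond} and \eqref{eq:meyer},
\begin{equation}\label{eq:testnorm}
\bigl\|\,\|\chi\|\,\bigr\|_{L^4}\le Ca_0^{3/2}n^{-1/4},\qquad \|\delta(W)\|_{L^3}\le Cn^{1/4}.
\end{equation}

Since $\tr\dd U=\tr V$, we can write $Z=\delta(U)+\Theta$, where
\[
\Theta=\|s\|\sqrt{\frac n{2\LO}}-\frac{(y-X\beta^*)^\top s}{\varsigma^2}.
\]
This function is locally Lipschitz off $\{y=0\}$. Its derivative is bounded by a polynomial in $\kappa$, $\|y\|$ and $\|y\|^{-1}$ of fixed degree, so it lies in the Gaussian Sobolev space for large $n$. Lemma~\ref{lem:stein} gives
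\begin{equation}\label{eq:test}
\E[Z\delta(W)]=\E\tr(\dd U\,\dd W)+\E\langle U,W\rangle_*+\E\,\dd\Theta[W].
\end{equation}

The trace in \eqref{eq:test} equals the trace of the $n\times n$ matrix
\[
-\frac1n\Bigl[(\chi^\top b)V^2+XB\chi s^\top V+Vs\,b^\top\chi'X^\top V+\|s\|^2XB\chi'X^\top V\Bigr].
\]
The first three terms contribute at most $\mathsf t(\sqrt n\|\chi\|+1)$ in absolute value. In the last, use $XB=VXJ$. The diagonal matrix $J\chi'$ equals $-1/\mu$ on $\mathcal N(r)$ and zero elsewhere. The last term therefore contributes
\[
\frac{\|s\|^2}{\mu n}\sum_{g\in\mathcal N(r)}\|VX_g\|^2\ge c|\mathcal N(r)|\ind_\Omega.
\]
Also, $|\langle U,W\rangle_*|=\varsigma^{-2}|s^\top Y_\chi\beta^*|\le\mathsf t\sqrt n\|\chi\|$. By \eqref{eq:barely} and \eqref{eq:testnorm}, the first two terms of \eqref{eq:test} sum to at least $ca_0\sqrt n-Cn^{1/4}$.

\medskip\noindent\textbf{Step 4: LO varies slowly along the test field.}
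Put $f=Y_\chi^\top s-X^\top Y_\chi b$, so that $\|f\|\le\mathsf t\|\chi\|$. For a fixed $i$, \eqref{eq:deriv} gives
\[
\dd(x_i^\top b_i)[W]=e_i^\top Y_\chi b^0+x_i^\top B^0f^0,\qquad f^0=Y_\chi^\top s^0-X^\top D^0Y_\chi b^0.
\]
Both $|e_i^\top Y_\chi b^0|$ and $\|f-f^0\|$ are at most $\mathsf t\|\chi\|/\sqrt n$, since $|s_i|$, $\|s-s^0\|$ and $\|b-b^0\|$ are tame. By \eqref{eq:det2}, $\|(B^0-B')x_i\|\lesssim\sqrt{\Xi_i}$. Together with \eqref{eq:SM}, these bounds show that
\[
\Bigl|\dd(x_i^\top b_i)[W]-\frac{(XBf)_i}{V_{ii}}\Bigr|\le\mathsf t\sqrt{\Xi_i}\,\|\chi\|.
\]
Multiply by the tame residual $y_i-x_i^\top b_i$ and average over $i$. By Cauchy--Schwarz, the terms $(XBf)_i/V_{ii}$ contribute at most $\mathsf t\|\chi\|/\sqrt n$. In view of \eqref{eq:uncond}, we obtain $|\dd\LO[W]|\le Z'\|\chi\|$ with $Z'\prec n^{-1/4}$. Differentiating $\Theta$ and using $\LO\ge\|s\|^2/(2n)$ gives
\[
|\dd\Theta[W]|\le\mathsf t(\sqrt n+nZ')\|\chi\|.
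\]
By \eqref{eq:testnorm} and H\"older's inequality, $\E|\dd\Theta[W]|\le Ca_0^{3/2}\sqrt n$.

\medskip\noindent\textbf{Step 5: the lower bound for ALO.}
Fix $a_0$ small enough that the bound of Step 3 dominates that of Step 4. Then $\E[Z\delta(W)]\ge c\sqrt n$, and \eqref{eq:testnorm} gives $\|Z\|_{L^{3/2}}\ge cn^{1/4}$. By \eqref{eq:Z}, H\"older's inequality and \eqref{eq:gcv},
\[
\|\LO-\ALO\|_{L^{5/3}}\ge cn^{-3/4}.
\]
By \eqref{eq:uncond}, the $L^{7/4}$ norm is at most $Cn^{-3/4}$. Interpolating $L^{5/3}$ between $L^1$ and $L^{7/4}$ yields $\E|\LO-\ALO|\ge cn^{-3/4}$.

\medskip\noindent\textbf{Step 6: the bias of the restricted fits.}
Fix $i$, and equip $\mathsf A$ with the inner product defined by $M=\mu I+X_{-i}^\top X_{-i}$. The restricted fit minimizes $\frac12\|\beta-\tilde b\|_M^2+\pi(\beta)$ over $\mathsf A$. For $\sD=\mathsf A$, the function $\pi$ is $2\lambda\sum_g(\sgn(b_g)\beta_g)_-$. For $\sD=\mathsf C$, it is zero on $\mathsf C$ and infinite elsewhere. In both cases $\pi(b)=0$, so optimality gives $\langle m-\tilde b,b-m\rangle_M\ge\pi(m)\ge0$. Since $\langle b-\tilde b,\beta\rangle_M=tx^\top\beta$ on $\mathsf A$,
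\[
tx^\top(m-\tilde b)\ge\|m-\tilde b\|_M^2+\pi(m),\qquad tx^\top(b-m)\ge0.
\]
The residual at $m$ is $t+x^\top(b-m)$. Convexity of the loss now implies
\begin{equation}\label{eq:bias}
\ell(y_i;x^\top\tilde b)-\ell(y_i;x^\top m)\ge tx^\top(m-\tilde b)\ge c\sum_g\min\{z_{ig},1\}^2,
\end{equation}
where $z_{ig}=(\sgn(b_g)\tilde b_g)_-$. The last step holds because, for each $g$, either $|m_g-\tilde b_g|\ge z_{ig}/2$ or $(\sgn(b_g)m_g)_-\ge z_{ig}/2$.

For active $g$, put $\xi_g=\sgn(b_g)VX_g$. By \eqref{eq:SM},
\[
\sgn(b_g)\tilde b_g=|b_g|-\frac{s_i\xi_{g,i}}{\mu V_{ii}}.
\]
Hence $z_{ig}\ge r/\mu$ whenever $g\in\mathcal N(r)$ and $s_i\xi_{g,i}\ge2r$. On $\Omega$ we have $\|s\|\ge c\sqrt n$, $\|\xi_g\|\ge c$ and $\sum_g(s^\top\xi_g)^2\le C\|s\|^2$. So, for all but $C$ active indices, the cosine between $s$ and $\xi_g$ is at most $1/2$ in absolute value.

Apply a Haar rotation, and represent its $i$th row as a normalized Gaussian vector. For each such index, the rotated product $s_i\xi_{g,i}$ is at least $2c_1/\sqrt n$ with probability at least $c_1$, for a constant $c_1>0$. Take $r=c_1/\sqrt n$. Then \eqref{eq:barely} and \eqref{eq:bias} give
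\[
\E\bigl[\ALO-\widetilde\LO^{\sD}\bigr]\ge cr^2(cnr-C)\ge cn^{-1/2}.
\]
Since $\E|\LO-\ALO|\le Cn^{-3/4}$, this completes (a).

\medskip\noindent\textbf{Step 7: heavy tails.}
Take $\ell(y;z)=-yz$. Independently of $x_j$, let $y_j=\sqrt n$ with probability $n^{-q/2}$, and let $y_j=1$ otherwise. Then $\E|\eta_j|^q\le2$ and $\E\eta_j^2\ge1$. With probability at least $cn^{1-q/2}$, exactly one response equals $\sqrt n$. It suffices to show that, given such a $y$, both expected errors are at least $c$.

Here $v=X^\top y$, $b=\Phi(v)$ and $\tilde b_i=b-y_iJx_i$. Also $\E[\LO\mid y]=0$. Stein's lemma gives $\E[y_ix_i^\top b\mid y]=y_i^2\E[J_1(v_1)\mid y]$. Hence
\[
\E[\ALO\mid y]=\frac1n\sum_iy_i^2\,\E\bigl[(px_{i1}^2-1)J_1(v_1)\mid y\bigr]
=\frac{2a\varphi(a)}\mu\cdot\frac{\sum_iy_i^4}{n\|y\|^2},
\]
where $a=\lambda\sqrt p/\|y\|$ and $\varphi$ is the standard normal density. For the second equality, regress $\sqrt p\,x_{i1}$ on $Z_0=\sqrt p\,v_1/\|y\|$ and use $\E[(Z_0^2-1)\ind\{|Z_0|>a\}]=2a\varphi(a)$. With exactly one large response, $\|y\|^2=2n-1$ and the right side is at least $c$.

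For the restricted fits, $m^{\sD}_{i,g}$ is the projection of $b_{i,g}$ onto the $g$th factor of $\sD$, and
\[
\LO-\widetilde\LO^{\sD}=\frac1n\sum_{i,g}(-y_ix_{ig})(b_{i,g}-m^{\sD}_{i,g}).
\]
If $m^{\sD}_{i,g}\ne b_{i,g}$, then $m^{\sD}_{i,g}=0$ and $b_gb_{i,g}\le0$. In that case $y_ix_{ig}=v_g-v_g^0$ and $b_{i,g}$ have opposite signs. So every summand is nonnegative. For the index $i$ of the large response, $v_g^0$ and $y_ix_{ig}$ are independent centered Gaussians with variances in $[c,C]$. With probability at least $c$ we have $v_g^0>\lambda+1$ and $|v_g|\le\lambda$, and the summand is then at least $1/\mu$. Summing over $g$ proves (b). \qed

\section{Discussion}\label{sec:discussion}

\subsection{Assumptions that remain essential}

\paragraph{Ridge and design.}
Our proof needs a Gaussian design for integration by parts, and $\mu$ bounded away from zero for the resolvent bounds. It does not cover the lasso without a ridge term.

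\paragraph{Block structure and tuning.}
The block structure is used to show that $\|B'-B^0\|_F^2$ is at most of order $\sqrt n$. We do not improve the rate $n^{-1/2}$ of \cite{BellecII} for arbitrary strongly convex penalties. The tuning parameters are deterministic throughout.

\subsection{Computational implications and further questions}

Under a third score moment, any limit law for LO on the scale $n^{-1/2}$ also holds for ALO, with the same centering. The restricted fits require more computation, and by Theorem~\ref{thm:lower} they can be biased on that scale. The same theorem shows that comparing ALO with LO through the restricted fits, by the triangle inequality, cannot give a rate better than $n^{-1/2}$.

Our optimality statements concern the risk estimates and the held-out losses. We have not identified a limit law for $n^{3/4}(\LO-\ALO)$, and we have not studied the maximum error over all deletions.

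\begin{thebibliography}{99}
\bibitem{Auddy} A. Auddy, H. Zou, K. Rahnama Rad, and A. Maleki. Approximate leave-one-out cross validation for regression with $\ell_1$ regularizers. \emph{AISTATS}, 2024. Extended version, arXiv:2310.17629.
\bibitem{Beirami} A. Beirami, M. Razaviyayn, S. Shahrampour, and V. Tarokh. On optimal generalizability in parametric learning. \emph{NeurIPS}, 2017.
\bibitem{BellecI} P. C. Bellec. Simultaneous analysis of approximate leave-one-out cross-validation and mean-field inference I. arXiv:2501.02624.
\bibitem{BellecII} P. C. Bellec. Simultaneous analysis of approximate leave-one-out cross-validation and mean-field inference II: General convex penalties. arXiv:2611.21877, 2026.
\bibitem{BellecShen} P. C. Bellec and Y. Shen. Derivatives and residual distribution of regularized M-estimators with application to adaptive tuning. \emph{COLT}, 2022.
\bibitem{BellecZhang} P. C. Bellec and C.-H. Zhang. Second-order Stein: SURE for SURE and other applications in high-dimensional inference. \emph{Annals of Statistics}, 49, 2021.
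\bibitem{Lin} H. Lin, S. Liu, A. Maleki, V. Mirrokni, C. Shang, D. P. Woodruff, H. Yang, and W. Zhang. On the accuracy of approximate leave-one-out with blockwise nonsmooth regularization in high-dimensions. arXiv:2610.27502, 2026.
\bibitem{Meckes} E. S. Meckes. \emph{The Random Matrix Theory of the Classical Compact Groups}. Cambridge University Press, 2019.
\bibitem{Nualart} D. Nualart. \emph{The Malliavin Calculus and Related Topics}. Second edition, Springer, 2006.
\bibitem{Obuchi} T. Obuchi and Y. Kabashima. Cross validation in LASSO and its acceleration. \emph{Journal of Statistical Mechanics}, 2016.
\bibitem{Rad} K. Rahnama Rad and A. Maleki. A scalable estimate of the out-of-sample prediction error via approximate leave-one-out cross-validation. \emph{Journal of the Royal Statistical Society, Series B}, 82, 2020.
\bibitem{Wang} S. Wang, W. Zhou, A. Maleki, H. Lu, and V. Mirrokni. Approximate leave-one-out for high-dimensional non-differentiable learning problems. arXiv:1810.02716, 2018.
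\end{thebibliography}

\appendix
\section{Preliminaries}

\paragraph{Proximal maps and resolvents.}

\begin{lemma}[{\cite[Lemmas A.3 and A.4]{Lin}}]\label{lem:prox}
The map $\Phi_g$ is $\mu^{-1}$-Lipschitz and has zero set $K_g$. Outside $K_g$, its Jacobian is $J_g(w)=(\mu I+\lambda\nabla^2r_g(\Phi_g(w)))^{-1}$. If $H\succeq0$ and $0\preceq J\preceq\mu^{-1}I$, then $Q=(I+HJ)^{-1}$ exists, and $B=JQ$ satisfies
\[
B=Q^\top J=J^{1/2}(I+J^{1/2}HJ^{1/2})^{-1}J^{1/2},\qquad 0\preceq B\preceq J,\qquad Q=I-HB.
\]
\end{lemma}

By Assumption~\ref{ass:blocks}, $J_g$ is $C_\Phi$-Lipschitz on every convex set that misses $\partial K_g$. We also need two algebraic consequences. First, multiplying $B'-B^0$ by $I+JH'$ on the left and by $I+H^0J^0$ on the right shows that
\begin{equation}\label{eq:resolvent}
B'-B^0=(Q')^\top(J-J^0)Q^0-B'(H'-H^0)B^0.
\end{equation}
This identity holds for any two admissible pairs. In particular, $B-B'$ has rank at most one, and $\dd B=-B(\dd H)B$ when $J$ is held fixed.

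Second, taking a Schur complement in $I+HJ$ gives
\begin{equation}\label{eq:schur}
Q_{gg}=\bigl(I+A_gJ_g(v_g)\bigr)^{-1},\qquad 0\preceq A_g\preceq\|H\|I.
\end{equation}
Here $A_g$ is the $g$th diagonal block of $H^{1/2}(I+H^{1/2}J^{(g)}H^{1/2})^{-1}H^{1/2}$, and $J^{(g)}$ is $J$ with block $g$ set to zero.

\paragraph{Gaussian integration by parts.}
The next lemma collects the duality relation, the covariance identity and Meyer's inequality for the Gaussian divergence. They are stated for the standard Gaussian law in \cite[Section 1.3 and Propositions 1.3.1, 1.5.4]{Nualart}. The form below follows by an affine change of variables.

\begin{lemma}\label{lem:stein}
Let $\langle\cdot,\cdot\rangle_*$ be an inner product on a Euclidean space, with $cn\|Y\|^2\le\langle Y,Y\rangle_*\le Cn\|Y\|^2$. Let $X$ have density proportional to $\exp(-\langle X,X\rangle_*/2)$ on an affine subspace. For a vector field $W$ tangent to this subspace, put $\delta(W)=\langle X,W\rangle_*-\tr\dd W$. If a function $f$ and tangent fields $U,W$ are square integrable together with their weak derivatives, then
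\begin{align}
\E[f\delta(W)]&=\E\,\dd f[W],\label{eq:ibp}\\
\E[\delta(U)\delta(W)]&=\E\langle U,W\rangle_*+\E\tr(\dd U\,\dd W),\label{eq:second}\\
\|\delta(W)\|_{L^k}&\le C_k\bigl\|\sqrt n\|W\|+\|\dd W\|_{\HS}\bigr\|_{L^k},\qquad k\ge2.\label{eq:meyer}
\end{align}
\end{lemma}

In Appendix~\ref{app:proofs} we apply this on $\mathcal X$, with the Frobenius norm and $\langle Y,Y'\rangle_*=\tr(Y\Sigma^{-1}Y'^\top)$. Every field used there is locally Lipschitz, with derivative bounded by a polynomial in $\kappa$. Each has the form $W=aw^\top$ with $w\perp\theta$. For such a field,
\begin{equation}\label{eq:rankone}
\delta(W)=a^\top X\Sigma^{-1}w-\tr\bigl(\alpha\mapsto\dd a[\alpha w^\top]\bigr)-\tr\bigl(\phi\mapsto\dd w[a\phi^\top]\bigr),
\end{equation}
where the traces are over $\alpha\in\R^n$ and $\phi\in\theta^\perp$. Also,
\[
\|\dd W\|_{\HS}\le\|w\|\|\dd a\|_{\HS}+\|a\|\|\dd w\|_{\HS}.
\]

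\paragraph{A test field near the activation boundary.}

\begin{lemma}\label{lem:field}
There is a constant $r_*>0$ with the following property. For each block and each $0<r\le r_*$, there are a $C^1$ map $\chi_g:\R^{d_g}\to\R^{d_g}$ and a function $\psi_g:\R^{d_g}\to[0,1]$, equal to one within distance $r$ of $\partial K_g$, such that $\|\chi_g\|\le C$ and $\|\nabla\chi_g\|\le C(1+\psi_g/r)$. Moreover, for all $w$, all $k\ge1$ and all $0\preceq A\preceq kI$,
\[
\tr\bigl[\nabla\chi_g(w)(I+AJ_g(w))^{-1}\bigr]\ge\frac{c\,\psi_g(w)}{kr}-Ck^3.
\]
\end{lemma}

\begin{proof}
Drop the index $g$. Let $f$ be the Minkowski functional of $K$, which is Lipschitz with constant $L=1/(\lambda\rho_-)$. Let $\bar f$ be its convolution with a smooth probability density supported in the ball of radius $r$. Choose a continuous $\psi_0:\R\to[0,1]$ that equals one on $[1-2Lr,1+2Lr]$ and vanishes outside $[1-3Lr,1+3Lr]$. Set
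\[
\psi(w)=\psi_0(\bar f(w)),\qquad \chi(w)=-\frac wr\int_{\bar f(w)}^\infty\psi_0(u)\,du.
\]
Then $\chi$ is bounded, and $\nabla\chi(w)$ equals $r^{-1}\psi(w)\,w\nabla\bar f(w)^\top$ plus a bounded multiple of $I$. The vector $\nabla\bar f(w)$ is an average of gradients $\nu=\nabla f(w')$ at points of differentiability with $\|w'-w\|\le r$. It therefore suffices to prove, for each such $\nu$ and whenever $\psi(w)>0$, that
\begin{equation}\label{eq:normal}
\nu^\top(I+AJ(w))^{-1}w\ge c/k-Ck^3r.
\end{equation}

Put $w_0=w'/f(w')\in\partial K$. Then $\|w-w_0\|\le Cr$, $\nabla f(w_0)=\nu$ and $\nu^\top w_0=1$. We claim that $\|J(w)-\bar J\|\le Cr$ for some matrix $\bar J=j\nu\nu^\top$ with $0\preceq\bar J\preceq\mu^{-1}I$. If $w\in K$, take $j=0$.

Suppose that $w\notin K$. The open half-space $\{\nu^\top\cdot>1\}$ misses $K$. So $J$ is Lipschitz there and has a symmetric limit $\bar J$ at $w_0$. By continuity of $\Phi$, we have $\Phi(w_0+e)=\bar Je+O(\|e\|^2)$ whenever $\nu^\top e\ge0$. If $\nu^\top e=0$, differentiability of $f$ gives $\dist(w_0+e,K)=o(\|e\|)$, and hence $\Phi(w_0+e)=o(\|e\|)$. Thus $\bar J$ vanishes on $\nu^\perp$ and has the stated form. The outward radial ray from $w$ avoids $K$ and enters the half-space within distance $Cr$. This proves the claim.

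Now $\nu^\top(I+A\bar J)^{-1}=\nu^\top/(1+j\nu^\top A\nu)$, and $j\nu^\top A\nu\le k/\mu$. By Lemma~\ref{lem:prox}, both $(I+A\bar J)^{-1}$ and $(I+AJ(w))^{-1}$ have norm at most $Ck$, so they differ by at most $Ck^3r$. This gives \eqref{eq:normal}.
\end{proof}

\section{Proofs for Section~\ref{sec:upper}}\label{app:proofs}

\subsection{Proof of Lemma~\ref{lem:stable}}

These facts are known; see \cite{Lin,BellecShen,BellecI}. We include the short argument. Strong convexity of $R$ and monotonicity of $\ell'$ give
\[
\mu\|b\|^2\le s^\top Xb\le-\eta^\top Xb.
\]
Together with $\|s+\eta\|\le L_2\|Xb\|$, this proves the norm comparisons.

Changing $X$ moves the minimizer by at most $\mu^{-1}$ times the change in the loss gradient at $b$. Hence $b,s,v$ are locally Lipschitz. On $\{v_g\notin K_g\}$, the chain rule gives $\dd b_g=J_g(v_g)\dd v_g$. On $\{v_g\in K_g\}=\{b_g=0\}$, the same equation holds almost everywhere, since a Lipschitz function has zero derivative almost everywhere on its zero set. Differentiating $s$ and $v=X^\top s$ now gives \eqref{eq:deriv}.

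Finally, $b$ minimizes $F_i(\beta)-tx^\top\beta$ over both $\R^p$ and $\sD$. Thus $\mu\|b-\beta\|^2\le tx^\top(b-\beta)$ for $\beta\in\{b^0,m\}$. This gives the distance bounds for $b^0$ and $m$, and the bound for $\tilde b$ follows from $\|B'\|\le\mu^{-1}$. Since $tx^\top(b-b^0)\ge0$, monotonicity of $\ell'$ gives $|t|\le|\ell'(y_i;x^\top b^0)|$. \qed

\subsection{Proof of Lemma~\ref{lem:det}}

\noindent\textbf{Step 1: the trial point.}
Put $\Gamma(w)=w+\nabla L_i(\Phi(w))$. This vector is a subgradient of $F_i$ at $\Phi(w)$. Strong convexity and the Lipschitz bound on $\nabla L_i$ imply
\begin{equation}\label{eq:inverse}
\|\Phi(w)-\Phi(w')\|+\|w-w'\|\lesssim\|\Gamma(w)-\Gamma(w')\|.
\end{equation}
We have $\Gamma(v^0)=0$ and $\Gamma(v)=tx$.

Block $g$ of $\Phi(v^0+tu)-b^0-tJ^0u$ has norm at most $CS\omega_g$. If $\varrho_g>2S\omega_g$, Taylor's formula also bounds it by $CS^2\omega_g^2$. Since $J^0u=B^0z$,
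\[
\Phi(v^0+tu)=b^0+tB^0z+\cO(S\sqrt\Xi).
\]
Similarly, for $j\ne i$,
\begin{equation}\label{eq:scoretaylor}
\bigl|\ell'(y_j;x_j^\top(b^0+tB^0z))+s_j^0-tD^0_{jj}x_j^\top B^0z\bigr|\le CS^2(\omega_j')^2.
\end{equation}
It follows that
\[
\Gamma(v^0+tu)=t(I+H^0J^0)u+\cO(S\sqrt\Xi)=tx+\cO(S\sqrt\Xi),
\]
where we used $\|\bar x\|\le C\sqrt\Xi$. Now \eqref{eq:inverse} bounds the first two terms of \eqref{eq:det1}, and \eqref{eq:scoretaylor} bounds the third.

\medskip\noindent\textbf{Step 2: changes in the derivatives.}
Let $e=v-v^0-tu$ and $\mathcal C=\{g:\|v_g-v_g^0\|\ge\varrho_g\}$. If $g\in\mathcal C$ and $\varrho_g>2S\omega_g$, then $\|e_g\|>S\omega_g$. Therefore
\begin{equation}\label{eq:crossing}
\sum_{g\in\mathcal C}\omega_g^2\le\Xi+\|e\|^2/S^2\lesssim\Xi.
\end{equation}
For $g\notin\mathcal C$, the open ball of radius $\varrho_g$ about $v_g^0$ contains $v_g$ and misses $\partial K_g$. The block then has the same status in both fits, and
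\[
\|J_g(v_g)-J_g(v_g^0)\|^2\le C\min\{1,\|v_g-v_g^0\|^2\}\le C(S^2\omega_g^2+\|e_g\|).
\]
By Cauchy--Schwarz, $\sum_g\|e_g\|\omega_g^2\le\|e\|\sqrt\Xi/S\lesssim\Xi$. The same argument applies to $D'-D^0$, with $X(b-b^0-tB^0z)$ in place of $e$ and no exceptional set. Thus
\[
\sum_g\|J_g(v_g)-J_g(v_g^0)\|^2\omega_g^2+\sum_{j\ne i}(D'_{jj}-D^0_{jj})^2(\omega_j')^2\lesssim\Xi.
\]
All weights are at least $n^{-1/2}$, so this estimate, \eqref{eq:crossing} and \eqref{eq:resolvent} prove \eqref{eq:det3}. The estimate also gives
\[
\|(J-J^0)u\|+\|(D'-D^0)XB^0z\|\lesssim\sqrt\Xi.
\]
Applying \eqref{eq:resolvent} to $z$ and using $\|\bar x\|\le C\sqrt\Xi$ proves \eqref{eq:det2}.

\medskip\noindent\textbf{Step 3: the restricted coefficients.}
Let $\Phi^{\sD}(w)$ minimize $R(\beta)-w^\top\beta$ over $\sD$. This map acts blockwise and is $\mu^{-1}$-Lipschitz on each block. The bound \eqref{eq:inverse} also holds for $\Phi^{\sD}$ and $\Gamma^{\sD}(w)=w+\nabla L_i(\Phi^{\sD}(w))$. For $v^m=-\nabla L_i(m)$, optimality gives $m=\Phi^{\sD}(v^m)$ and $\Gamma^{\sD}(v^m)=0$.

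The maps $\Phi_g^{\sD}$ and $\Phi_g$ agree wherever the value of $\Phi_g$ is feasible. In particular, they agree at $v_g$, and on every ball that contains $v_g$ and misses $\partial K_g$. By \eqref{eq:crossing},
\[
\|\Phi^{\sD}(v^0)-b^0\|^2\le C\sum_{g\in\mathcal C}\|v_g-v_g^0\|^2\lesssim S^2\Xi.
\]
Hence $\|\Gamma^{\sD}(v^0)\|\lesssim S\sqrt\Xi$. With $f=v^m-v^0$, we conclude that $\|f\|+\|m-b^0\|\lesssim S\sqrt\Xi$.

\medskip\noindent\textbf{Step 4: the restricted prediction.}
Write
\[
m-b^0=J^0f+\nu,\qquad f=-H^0(m-b^0)+X^\top\nu',
\]
where $\nu'$ collects the Taylor remainders of the scores and $\nu'_i=0$. Solving for $m-b^0$ gives
\[
z^\top(m-b^0)=u^\top\nu+(XB^0z)^\top\nu'.
\]
Let $\mathcal C'=\mathcal C\cup\{g:\|f_g\|\ge\varrho_g\}$. As in \eqref{eq:crossing}, $\sum_{\mathcal C'}\omega_g^2\lesssim\Xi$. Since $\|\nu\|\lesssim S\sqrt\Xi$, these blocks contribute $\cO(S\Xi)$.

Outside $\mathcal C'$, Taylor's formula gives $\|\nu_g\|\le C\min\{\|f_g\|,\|f_g\|^2\}\le C\|f_g\|^{3/2}$. By H\"older's inequality,
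\[
\sum_g\omega_g\|f_g\|^{3/2}\le\Bigl(\sum_g\omega_g^4\Bigr)^{1/4}\|f\|^{3/2}\lesssim S\Xi.
\]
Likewise $|\nu_j'|\le C|x_j^\top(m-b^0)|^{3/2}$, so the rows contribute $\cO(S\Xi)$. Finally, $|\bar x^\top(m-b^0)|\lesssim S\Xi$. This proves \eqref{eq:det4}. \qed

\subsection{Proof of Lemma~\ref{lem:count}}

We treat $N$; the proof for $N^0$ is identical. Since $N\le p$, we may assume $r\le r_*$. Using Lemma~\ref{lem:field}, define
\[
\chi=(\chi_g(v_g))_g,\qquad \chi'=\diag(\nabla\chi_g(v_g)),\qquad \Lambda=\sum_g\psi_g(v_g)\ge N(r).
\]
Take $W=aw^\top$ with $a=s/\|s\|^2$ and $w=\Pi_0\chi$. On $\mathcal E_i$, Lemma~\ref{lem:stable} gives $\|a\|+\|\dd a\|\lesssim n^{-1/2}$. Since $\|\chi\|\le C\sqrt n$, the first two terms of \eqref{eq:rankone} are $\cO(n)$. By \eqref{eq:deriv},
\[
\dd w[a\phi^\top]=\Pi_0\chi'Q\bigl(\phi-X^\top Da\,b^\top\phi\bigr).
\]
The rank-one term and the restriction to $\theta^\perp$ each change the trace by $\cO(1/r)$. Hence
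\[
\tr(\chi'Q)=-\delta(W)+\cO(n+1/r).
\]
By \eqref{eq:schur} and Lemma~\ref{lem:field}, the left side is at least $c\Lambda/(\kappa^2r)-C\kappa^6n$. Thus
\[
\Lambda\lesssim r|\delta(W)|+nr+1.
\]

The map $\dd a$ has rank at most $n$, so $\|\dd a\|_{\HS}\lesssim1$. Also $\|\dd w\|_{\HS}\lesssim\|s\|\|\chi'\|_F$. It follows that
\[
\sqrt n\|W\|_F+\|\dd W\|_{\HS}\lesssim\|\chi\|+\|\chi'\|_F\lesssim\sqrt n+\sqrt\Lambda/r.
\]
Apply \eqref{eq:meyer} with $k=3$, and absorb the powers of $\kappa$ by H\"older's inequality. The result is
\[
\|\Lambda\|_{L^2}\le C\bigl(nr+1+\|\Lambda\|_{L^2}^{1/2}\bigr).
\]
Since $\Lambda\le p$, this implies $\|\Lambda\|_{L^2}\le C(nr+1)$. \qed

\subsection{Proof of Lemma~\ref{lem:Xi}}

Condition further on $X_{-i}$, which fixes the distances $\varrho_g$. Put $\kappa_0=1+\|X_{-i}\|$. The variables $\sqrt n\,\omega_g$, $\sqrt n\,\omega_j'$ and $S/\sigma$ have conditional $L^k$ norms at most $C_k\kappa_0^C$. In \eqref{eq:Xi}, use
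\[
\ind\{\varrho_g\le2S\omega_g\}\le\min\{1,4S^2\omega_g^2/\varrho_g^2\}.
\]
The inequalities of Minkowski and H\"older give
\[
\E[\Xi^2\mid\cF,X_{-i}]^{1/2}\le C\kappa_0^C\Bigl(\frac1n\sum_g\min\{1,\epsilon^2/\varrho_g^2\}+\epsilon^2\Bigr).
\]
The sum over $g$ is at most $4\sum_{k\ge0}4^{-k}N^0(2^k\epsilon)$. By Lemma~\ref{lem:count}, its $L^2$ norm is at most $Cn\epsilon$. Since $\kappa_0$ is tame, $\Xi\prec\epsilon$. The second assertion follows from H\"older's inequality. \qed

\subsection{Proof of Lemma~\ref{lem:trace}}

On $\mathcal H_i$ we have $|\eta_i|\le\sqrt n\le C\|\eta_{-i}\|$. With $h=b-b^0$, Lemma~\ref{lem:stable} therefore gives
\begin{equation}\label{eq:sizes}
\sqrt n+\|b\|+\|b^0\|+\|s\|\lesssim\|s^0\|\lesssim\|s\|,\qquad \|h\|+\|s-s^0\|\lesssim S.
\end{equation}
Take $W=aw^\top$ with $a=s^0/\|s^0\|^2$ and $w=\Pi_0\Sigma h$.

\medskip\noindent\textbf{Step 1: identify the divergence.}
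By \eqref{eq:deriv},
\begin{equation}\label{eq:dh}
\dd h[Y]=BY^\top s-B^0Y^\top s^0-BX^\top DYb+B^0X^\top D^0Yb^0.
\end{equation}
Thus the map $\phi\mapsto\dd w[a\phi^\top]$ equals $\Pi_0\Sigma[(a^\top s)B-B^0]$ plus two maps of rank at most one and norm $\cO(1/n)$. Since $a^\top s^0=1$ and $B-B'$ has rank at most one, its trace on $\theta^\perp$ is
\[
\gamma+\cO\bigl(|a^\top(s-s^0)|+n^{-1}\bigr).
\]

The first two terms of \eqref{eq:rankone} are linear in $h$. Their coefficients do not involve row $i$, because $a_i=0$ and $a$ is a function of $X_{-i}$. Since $\|a\|+\|\dd a\|\lesssim n^{-1/2}$, they combine to $\xi^\top h$, where $\xi$ is determined by $(\cF,X_{-i})$ and $\|\xi\|\lesssim n^{-1/2}$. By \eqref{eq:det1},
\[
\xi^\top h=t\,\xi^\top B^0z+\cO\bigl(S\sqrt{\Xi/n}\bigr),\qquad
a^\top(s-s^0)=-t\,a^\top D^0XB^0z+\cO\bigl(S\sqrt{\Xi/n}\bigr).
\]
Given $(\cF,X_{-i})$, the two linear forms in $z$ are centered Gaussians with standard deviation $\lesssim1/n$. By Lemma~\ref{lem:Xi}, both displayed quantities are $\prec\sigma/n+\epsilon^{3/2}$. As $\sigma/n\le\epsilon^2$, we obtain
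\[
\gamma+\delta(W)\prec\epsilon^{3/2}.
\]

\medskip\noindent\textbf{Step 2: bound the divergence.}
For a matrix $A$ and a vector $e$, the maps $Y\mapsto AYe$ and $Y\mapsto AY^\top e$ have Hilbert--Schmidt norm at most $\|A\|_F\|e\|$. Hence \eqref{eq:dh}, \eqref{eq:sizes} and \eqref{eq:det3} give
\[
\|\dd h\|_{\HS}\lesssim\|s^0\|\bigl(\|B-B^0\|_F+\|D-D^0\|_F\bigr)+S\sqrt n\lesssim\|s^0\|\sqrt{n\Xi}.
\]
Here we used $1\le S\le\sqrt{2n\Xi}$. Also $\|w\|\lesssim S/n$ and $\|\dd a\|_{\HS}\lesssim1$. Therefore
\[
\sqrt n\|W\|_F+\|\dd W\|_{\HS}\lesssim\sqrt{\Xi/n}.
\]
By \eqref{eq:meyer} and Lemma~\ref{lem:Xi}, $\|\delta(W)\|_{L^2}\le C\sqrt{\epsilon/n}\le C\epsilon^{3/2}$. \qed

\subsection{Proof of Lemma~\ref{lem:fiber}}

The bound on $\alpha_0$ follows from \eqref{eq:sizes}. Put
\[
a=e_i-\frac{t\,s}{\|s\|^2},\qquad \hat s=\frac s{\|s\|},\qquad b_\perp=\Pi_0b.
\]
Then $a\perp s$, $\|a\|\le1$ and $X^\top a=x+\cO(S/\sqrt n)$. Let $\hat b=b_\perp/\|b_\perp\|$, with $\hat b=0$ when $b_\perp=0$. The projector onto $\{\theta,b\}^\perp$ is $\Pi=\Pi_0-\hat b\hat b^\top$. We will apply \eqref{eq:second} to a regularization of the field $a(\Pi\Sigma\Delta)^\top$.

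\medskip\noindent\textbf{Step 1: the event $b_\perp=0$ is negligible.}
Let $b^\star$ minimize $F$ on $\R\theta$, and let $s^\star$ be its score vector. Both are $\cF$-measurable. If $b_\perp=0$, then $s=s^\star$ and $X^\top s^\star\in\partial R(b^\star)$. Each block of this subdifferential is a point or $K_g$, so the set lies in an $\cF$-measurable cube of side $C$.

If $\|s^\star\|<c\sqrt n$ with $c$ small, then $s=s^\star$ and \eqref{eq:sizes} force $\kappa$ to exceed a large constant. This has conditional probability at most $e^{-cn}$.

Otherwise, given $\cF$, the vector $X^\top s^\star$ is distributed as $c'\Pi_0\xi$ plus an independent vector, where $\xi\sim N(0,I_p)$ and $c'>0$ is a constant. Condition on that independent vector. At least $p/2$ coordinates satisfy $|\theta_k|\le\sqrt{2/p}$. Unless $|\theta^\top\xi|>\sqrt p$, membership in the cube confines each corresponding $\xi_k$ to a fixed interval of bounded length. In both cases, therefore,
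\begin{equation}\label{eq:degenerate}
\Prob(b_\perp=0\mid\cF)\le Ce^{-cn}.
\end{equation}

\medskip\noindent\textbf{Step 2: the projection has a small effect.}
For $\tau>0$, let $f=b_\perp/(\|b_\perp\|^2+\tau^2)^{1/2}$, $U=af^\top$ and $Z=a^\top X\Sigma^{-1}f$. Differentiating $a$ gives
\[
\dd a=-\frac{s\,e_i^\top\dd s}{\|s\|^2}-\frac t{\|s\|^2}(I-2\hat s\hat s^\top)\dd s.
\]
Thus $\|\dd a\|\lesssim1$. The first term has rank at most one, and the second has norm $\lesssim S/\sqrt n$. Hence the first trace in \eqref{eq:rankone}, for the field $U$, is $\cO(S\sqrt n)$.

Since $a\perp s$, equation \eqref{eq:deriv} gives $\dd b[a\phi^\top]=-BX^\top Da\,b_\perp^\top\phi$ for $\phi\perp\theta$. So $\phi\mapsto\dd f[a\phi^\top]$ has rank at most one and norm $\lesssim1$, uniformly in $\tau$. Consequently
\[
|\tr\dd U|\lesssim S\sqrt n,\qquad |\dd Z[U]|\lesssim n.
\]
As $Z=\delta(U)+\tr\dd U$, identity \eqref{eq:ibp} yields, for every integer $k\ge1$,
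\[
\E[Z^{2k}\mid\cF]=\E[Z^{2k-1}\tr\dd U\mid\cF]+(2k-1)\,\E\bigl[Z^{2k-2}\dd Z[U]\mid\cF\bigr].
\]
H\"older's inequality gives $\|Z\|_{L^{2k}}\le C_k\sigma\sqrt n$. Letting $\tau\downarrow0$ shows that $a^\top X\Sigma^{-1}\hat b/(\sigma\sqrt n)$ is tame.

The same holds with $\theta$ in place of $\hat b$, because $X^\top a=z+\cO(S/\sqrt n)$ and $z^\top\Sigma^{-1}\theta$ is Gaussian with variance at most $Cn$. Now use $I-\Pi=\theta\theta^\top+\hat b\hat b^\top$ and $\|\Delta\|\lesssim S\sqrt\Xi$. Lemma~\ref{lem:Xi} gives
\begin{equation}\label{eq:projection}
a^\top X\Sigma^{-1}\Pi\Sigma\Delta-x^\top\Delta\prec\sigma\epsilon^{3/2}.
\end{equation}

\medskip\noindent\textbf{Step 3: derivatives in directions that preserve the fit.}
If $Y\theta=0$, $Yb=0$ and $Y^\top s=0$, the optimality condition at $b$ is unchanged along the line $X+\R Y$. Hence $b,s,v,J,D,a$ and $\Pi$ are constant on that line. This applies to $Y=a\phi^\top$ for $\phi\perp\theta,b$. In this direction,
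\[
\dd x=a_i\phi,\qquad \dd B'=-B'\bigl(\phi a^\top D'X+X^\top D'a\phi^\top\bigr)B'.
\]
Apply \eqref{eq:deriv} to $b^0$, using $a^\top s^0=-t\alpha_0$ and $\phi^\top b^0=-\phi^\top h$. We obtain
\begin{equation}\label{eq:dDelta}
\dd\Delta[a\phi^\top]=t(\alpha_1B'-\alpha_0B^0)\phi-tB'X^\top D'a\,x^\top B'\phi+B^0X^\top D^0a\,h^\top\phi,
\end{equation}
where $\alpha_1=a_i-a^\top D'XB'x$. By \eqref{eq:det1} and \eqref{eq:det2},
\[
\alpha_1-\alpha_0=\frac{s^\top(s-s^0-te_i+tD'XB'x)}{\|s\|^2}=\cO\bigl(S\sqrt{\Xi/n}\bigr).
\]

Define $T\phi=\Pi\Sigma\,\dd\Delta[a\phi^\top]$ on $\{\theta,b\}^\perp$. The last two maps in \eqref{eq:dDelta} have rank at most one and norm $\lesssim S$. The projection removes at most two dimensions. Using \eqref{eq:det3} and $S/n\le\sqrt{2\Xi/n}$, we find
\begin{equation}\label{eq:T}
|\tr T-t\alpha_0\gamma|+\|T\|_F+\frac{\|\Delta\|}{\sqrt n}\lesssim S^2\sqrt{\Xi/n}.
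\end{equation}
By Lemma~\ref{lem:Xi}, the left side has $L^2$ norm at most $C\sigma\epsilon^{3/2}$, even after multiplication by a tame variable.

\medskip\noindent\textbf{Step 4: integration by parts.}
For $\tau>0$, define
\[
J_g^\tau(w)=\min\{1,\dist(w,K_g)/\tau\}\,J_g(w).
\]
This is Lipschitz in $w$. At each fixed $w$, it equals $J_g(w)$ for all small $\tau$. Replace $J_g(v_g)$ by $J_g^\tau(v_g)$ in the definition of $B'$, leaving the fits unchanged, and call the resulting objects $\Delta^\tau$ and $T^\tau$. Formula \eqref{eq:dDelta} holds with the same replacement. Put
\[
\psi=\min\{1,(\|b_\perp\|/\tau-1)_+\},\qquad w=\psi\,\Pi\Sigma\Delta^\tau,\qquad W=aw^\top.
\]
The field $W$ is locally Lipschitz and vanishes near $\{b_\perp=0\}$. We claim that, almost everywhere and uniformly in $\tau$,
\begin{equation}\label{eq:traces}
\tr\bigl[(\dd W)^k\bigr]=\psi^k\tr\bigl[(T^\tau)^k\bigr]+\cO(\|w\|^k),\qquad k=1,2.
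\end{equation}

To prove this, assume $b_\perp\ne0$. We have $\dd W[Y]=\dd a[Y]w^\top+a\,\dd w[Y]^\top$. By cyclicity of the trace, $\tr[(\dd W)^k]=\tr M^k$, where $M$ acts on $\R^n\times\theta^\perp$ by
\[
M(\alpha,\phi)=(\dd a[Y],\dd w[Y]),\qquad Y=\alpha w^\top+a\phi^\top.
\]
On the subspace $E=s^\perp\times\{\theta,b\}^\perp$, the direction $Y$ preserves the fit. There $\dd a[Y]=0$ and $\dd w[Y]=\psi\Pi\Sigma\,\dd\Delta^\tau[Y]$. Thus $E$ is invariant under $M$, and it contributes $\psi^k\tr[(T^\tau)^k]$ to $\tr M^k$.

The remaining contribution is $\tr M_\perp^k$, where $M_\perp$ is the compression of $M$ to the span of $(\hat s,0)$ and $(0,\hat b)$. Differentiating the identities $a^\top s=0$ and $w^\top b=0$ gives
\[
\hat s^\top\dd a=-\frac{a^\top\dd s}{\|s\|},\qquad \hat b^\top\dd w=-\frac{w^\top\dd b}{\|b_\perp\|}.
\]
In particular, no derivative of $J^\tau$ or $\psi$ enters $M_\perp$. By \eqref{eq:deriv}, the vectors $\dd s[Y]$ and $\dd b[Y]$ are $\cO(\|s\|\|w\|)$ for $Y=\hat sw^\top$, and $\cO(\|b_\perp\|)$ for $Y=a\hat b^\top$. Hence
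\[
M_\perp=\begin{pmatrix}
\cO(\|w\|)&\cO(\|b_\perp\|/\|s\|)\\[2pt]
\cO(\|w\|^2\|s\|/\|b_\perp\|)&\cO(\|w\|)
\end{pmatrix}.
\]
Its trace is $\cO(\|w\|)$, and the trace of its square is $\cO(\|w\|^2)$. This proves \eqref{eq:traces}.

Since $\|w\|\le C\|\Delta^\tau\|/n$, identities \eqref{eq:second} and \eqref{eq:traces} imply
\[
\bigl\|\psi\,(a^\top X\Sigma^{-1}\Pi\Sigma\Delta^\tau-\tr T^\tau)\bigr\|_{L^2}
\le C\Bigl\|\kappa^C\frac{\|\Delta^\tau\|}{\sqrt n}+\|T^\tau\|_F\Bigr\|_{L^2}.
\]
By their explicit formulas, $\Delta^\tau$ and $T^\tau$ are bounded by a polynomial in $\kappa$ and $S$, uniformly in $\tau$. At almost every design they equal $\Delta$ and $T$ for all small $\tau$. Dominated convergence and \eqref{eq:T} now give
\[
\bigl\|\ind\{b_\perp\ne0\}\,(a^\top X\Sigma^{-1}\Pi\Sigma\Delta-t\alpha_0\gamma)\bigr\|_{L^2}\le C\sigma\epsilon^{3/2}.
\]
Together with \eqref{eq:projection}, this proves the lemma on $\{b_\perp\ne0\}$. On the complementary event, use $|x^\top\Delta-t\alpha_0\gamma|\lesssim S$ and \eqref{eq:degenerate}. \qed

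\end{document}
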